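# SOFT PHOTON PRODUCTION RATE BEYOND THE COLLINEAR APPROXIMATION IN HIGH TEMPERATURE QCD

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** The emission of real photons of energy $E\lesssim gT$ by a hot quark–gluon plasma is dominated by collinear bremsstrahlung, which is known through next-to-leading order in the coupling $g$. We derive the first correction to the collinear approximation, which for $E\sim gT$ is of relative order $g^{3/2}$. We obtain its double logarithms in closed form, and its single logarithms up to one constant that is given as a convergent integral. The mass singularity of the hard thermal loop calculation belongs to this order. It is screened by multiple scattering, at an angle parametrically larger than the one set by the thermal quark mass. Gluon exchange adds a second double logarithm of opposite sign.

## 1. INTRODUCTION

Photons escape from a quark–gluon plasma almost without interacting, and their production rate is a basic real-time observable of hot QCD. For energies $E\sim T$, hard thermal loop (HTL) resummation [2] makes the Compton and annihilation rates finite [3]. For $E\sim gT$, Baier, Peigné and Schiff [1] (see also [4]) found that a collinear divergence survives. With the angular integral taken in $3+2\hat\varepsilon$ dimensions, their result is

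$$E\frac{dW}{d^3p}\simeq\frac1{\hat\varepsilon}\,\frac{e_q^2\alpha\alpha_s}{2\pi^2}\,T^2\,n_F(E)\left(\frac{m_f}{E}\right)^2\ln\frac1{\alpha_s},\tag{1}$$

where $m_f$ is the thermal quark mass. Having no screening mechanism, they could only estimate the rate to be of order $\alpha\alpha_sT^2\ln^2(1/\alpha_s)$.

Flechsig and Rebhan [5] regulated such singularities with asymptotic thermal masses. Niégawa [6] used the quark damping rate together with ladder corrections. It was then found that bremsstrahlung is larger than eq. (1) by powers of $1/g$ and is subject to the Landau–Pomeranchuk–Migdal (LPM) effect [7]. Arnold, Moore and Yaffe resummed it at leading order [8], and Ghiglieri et al. computed the $O(g)$ corrections [9].

At $E\sim gT$ this collinear rate exceeds the order of eq. (1) by a factor $g^{-3/2}$. The term (1) thus lies beyond the accuracy of [8, 9]. To our knowledge the full logarithmic coefficient of this order has not been determined.

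Our main result, eq. (29), gives the logarithmically enhanced terms of this order for $g^4T\ll E\lesssim gT$. At $E\sim gT$ the pole $1/\hat\varepsilon$ is replaced by $\frac34\ln(1/\alpha_s)$. A second double logarithm, absent from the HTL diagram, cancels more than half of the first for $N_f\ge2$.

Section 2 recalls the collinear rate and identifies what it leaves out. Section 3 derives the correction. Section 4 contains checks and a discussion.

## 2. COLLINEAR PHOTON PRODUCTION RATE

We take $N_c=3$, $C_F=4/3$ and $N_f$ massless flavours at zero chemical potential, and work to lowest order in $\alpha$. The symbol $e_q^2$ stands for the sum of the squared quark charges. The thermal masses are
$$m_\infty^2=2m_f^2=\tfrac14g^2C_FT^2,\qquad m_D^2=\tfrac16g^2T^2(2N_c+N_f).$$
We write $R=E\,dW/d^3p$ and assume $E\sim g^nT$ with $1\le n<4$.

The collinear rate is [8, 11]

$$R_{\rm coll}=\frac{e_q^2\alpha N_c}{16\pi^3}\int_{-\infty}^\infty\! dk\,\frac{k^2+(k+E)^2}{k^2(k+E)^2}\,n_F(k+E)[1-n_F(k)]\int\!\frac{d^2k_\perp}{(2\pi)^2}\,{\rm Re}\,2\mathbf k_\perp\!\cdot\mathbf f,\tag{2}$$

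$$2\mathbf k_\perp=-i\,\frac{E(k_\perp^2+m_\infty^2)}{2k(k+E)}\,\mathbf f(\mathbf k_\perp)+\int\!\frac{d^2q}{(2\pi)^2}\,{\cal C}(q)\,[\mathbf f(\mathbf k_\perp)-\mathbf f(\mathbf k_\perp+\mathbf q)],\tag{3}$$

with ${\cal C}(q)=g^2C_FTm_D^2/[q^2(q^2+m_D^2)]$.

At next-to-leading order $m_\infty^2$ and ${\cal C}$ receive corrections $\delta m_\infty^2$ and $\delta{\cal C}$ [9, 10]. These describe the hard quark and do not depend on $E$. **From now on $R_{\rm coll}$ includes both to first order.** We shall need only the tail [10]

$$\delta{\cal C}(q)\simeq-\frac{g^4C_FN_cT^2}{16\,q^3},\qquad q\gg m_D.\tag{4}$$

For $E\ll T$ one may neglect $m_\infty$ and $E/k$ in a first approximation. Set $x=k_\perp^2/4k^2$ and write $\mathbf f\propto(\mathbf k_\perp/k_\perp^2)[1-\chi(k,x)]$, where $\chi=1$ at $x=0$ and $\chi\to0$ at large $x$. The kernel then acts mainly as a diffusion of the quark direction, with constant $D=\hat q/4k^2$, so that $D\chi''=-2iE\chi$. Up to corrections of order $1/L_D$, the solution is Migdal's [12]:

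$$\chi=e^{-ax},\qquad a^2=-\frac{2iE}{D},\qquad \hat q=\frac{g^2C_FTm_D^2}{4\pi}\,L_D.\tag{5}$$

Three logarithms, each of order $\ln(1/g)$, will appear:

$$\ell=\frac12\ln\frac{2ET^2}{\hat q}+\gamma_E,\qquad L_D=\ln\frac{T^2}{m_D^2}-\ell,\qquad L_f=\ln\frac{T^2}{m_\infty^2}.\tag{6}$$

Eqs. (5) and (6) determine $\ell$ and $L_D$ jointly. Radiation is suppressed inside the cone $x<y_c\equiv1/|a|$. For $k\sim T$, and up to logarithms, $y_c\sim g^2(T/E)^{1/2}$. The leading rate is

$$R_{\rm coll}\simeq\frac{N_c\ln2}{2\pi^4}\,e_q^2\alpha\,\frac{T^2\,\hat q^{1/2}}{E^{3/2}}.\tag{7}$$

The full $R_{\rm coll}$ corrects eq. (7) by powers of $m_\infty^2/(T^2y_c)\sim(E/T)^{1/2}$, by a term of relative order $y_c^{1/2}$ due to eq. (4), and by terms of relative order $g$.

It misses the terms of relative order $y_c$. These come from the curvature of the sphere of quark directions and from the energy transferred in a collision. They also come from any process with a rate of order $g^4T$, because the formation time is $1/(Ey_c)$ and $g^4T/(Ey_c)\sim y_c$. Further loop corrections to $m_\infty$ and ${\cal C}$ are of relative order $g\,y_c^{1/2}$ or $g^2$, which is smaller than $y_c$ by a power of $E/T$.

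The next term in the rate is therefore of order $y_cR_{\rm coll}\sim\alpha\alpha_sT^2(m_f/E)^2$, the order of eq. (1).

## 3. SOFT PHOTON PRODUCTION RATE

In a term that is already of relative order $y_c$ we may drop $m_\infty^2/(k^2y_c)$ and $E/k$. Moreover, a photon emitted at an angle $\theta$ probes the quark's motion at the frequency $\delta E=E(1-\cos\theta)$. For $\theta^2\sim y_c$ this is far below the inverse duration of every collision, including collinear splittings.

The new term can thus be computed in the leading-order kinetic theory of [13]. We do this first, and treat in section 3.4 the additional effects that arise at wide angles when $E\sim gT$.

### 3.1 Kinetic equation

Let $\mathbf v$ be the quark direction and $\theta$ its angle to the photon. Define
$$y=\sin^2\tfrac\theta2,\qquad h=1-\cos\theta=2y,\qquad \nu(k)=n_F(1-n_F).$$
We denote the average over $\mathbf v$ by a bar and introduce the bilinear form
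$$\langle\phi_1,\phi_2\rangle=\int_k\overline{\phi_1\cdot\phi_2},\qquad\int_k\equiv\int_0^\infty\frac{k^2dk}{2\pi^2}\,\nu(k).$$

The current correlator follows from the linearized Boltzmann equation, as in [14]. On the light cone it gives

$$R=\frac{2N_c\,e_q^2\alpha}{\pi^2}\,{\rm Re}\,G,\qquad G=\langle\mathbf v_\perp,(C-iEh)^{-1}\mathbf v_\perp\rangle.\tag{8}$$

Here $C$ is the collision operator for a perturbation equal to $\phi$ for quarks, $-\phi$ for antiquarks and zero for gluons. It is real, symmetric and non-negative [13]. Its small-angle kernel is ${\cal C}+\delta{\cal C}$, and the small-angle limit of eq. (8) is eq. (2) with $m_\infty$ and $E/k$ dropped.

We use a variational form, as was done for eq. (3) in [8]. For any trial function $f$, with residual $\xi=\mathbf v_\perp-(C-iEh)f$,

$$G=2\langle\mathbf v_\perp,f\rangle-\langle f,(C-iEh)f\rangle+\langle\xi,(C-iEh)^{-1}\xi\rangle.\tag{9}$$

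Write $C-iEh=(Eh)^{1/2}(C'-i)(Eh)^{1/2}$ with $C'$ real and symmetric. Since $\|(C'-i)^{-1}\|\le1$, the last term of eq. (9) is at most $\langle\xi^*,\xi/Eh\rangle$ in modulus.

As trial function we take the collinear solution, carried to the sphere by stereographic projection:

$$f=\frac iE\,\phi,\qquad\phi=\mathbf X\,[1-\chi(k,x)],\qquad\mathbf X=\frac{\mathbf v_\perp}{h},\qquad x=\tan^2\tfrac\theta2.\tag{10}$$

Here $\chi$ is the exact solution for the leading-order kernel, and $\mathbf X$ is the eikonal factor, with $\mathbf X^2=(1-y)/y=1/x$. Dropping a purely imaginary constant, the first two terms of eq. (9) become

$$-\frac{2i}E\int_k\int_0^\infty\frac{\chi^2\,dx}{(1+x)^3}+\frac1{E^2}\langle\phi,C\phi\rangle.\tag{11}$$

The same steps in the plane give eq. (11) without the factor $(1+x)^{-3}$, and with the planar form $\langle\phi,C_0\phi\rangle_0$ built from ${\cal C}+\delta{\cal C}$. By stationarity, this planar expression is the collinear rate through first order in $\delta{\cal C}$. The difference is

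$$E^2\Delta G=6iE\int_k\int_0^\infty x\chi^2\,dx+\langle\phi,C\phi\rangle-\langle\phi,C_0\phi\rangle_0.\tag{12}$$

The residual is $\xi=(h-2x)\mathbf X\chi-(i/E)(C-C_0^{\rm LO})\phi$. Its largest part is due to the tail (4), and for $y\sim y_c$ it has the size $g^4T/(Ey_c)$. It vanishes at $y=0$ and falls as $1/y$ for $y\gg y_c$. Hence

$$\Big\langle\xi^*,\frac{\xi}{Eh}\Big\rangle\sim\frac{T^3(g^4T)^2}{E^3y_c^2}\sim\frac{g^4T^4}{E^2L_D}.\tag{13}$$

Eq. (12) therefore contains every term of order $g^4T^4/E^2$ that is enhanced by a logarithm.

### 3.2 Collision rates

We set $T=1$ until the end of section 3.3. The matrix elements are those of [13], divided by $2N_c$ to average over the spin and colour of the quark.

**Gluon exchange.** Here $|M|^2=4g^4C_FN_\pm(s^2+u^2)/t^2$, with $N_+=N_f$ for quark and antiquark targets and $N_-=N_c$ for gluon targets. Cross terms involving the perturbation of the target cancel between quark and antiquark targets.

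Let the quark energy change from $k+\omega/2$ to $k-\omega/2$, and the target energy from $r-\omega/2$ to $r+\omega/2$. Let $q$ be the three-momentum transfer, $\vartheta$ the deflection angle of the quark, and $Y=\sin^2(\vartheta/2)$. Then $r>q/2$ and $-t=q^2-\omega^2=(4k^2-\omega^2)Y$.

With $\varphi$ the relative azimuth about $\mathbf q$,
$$s-u=\frac{-4t}{q^2}\left[kr-\sqrt{(k^2-q^2/4)(r^2-q^2/4)}\,\cos\varphi\right].$$
Using $2(s^2+u^2)=(s-u)^2+t^2$ and averaging over $\varphi$, we find
$$\frac{s^2+u^2}{t^2}\to\frac{12k^2r^2-q^2(k^2+r^2)+\frac34q^4}{q^4}.$$
The target phase space is $(8\pi q)^{-1}\int dr$. Gluon exchange thus contributes

$$\int dk\,d\omega\,dY\;{\cal W}\;\tfrac12\,\overline{\big[\phi(k+\tfrac\omega2,\mathbf v)-\phi(k-\tfrac\omega2,\mathbf v')\big]^2}\tag{14}$$

to $\langle\phi,C\phi\rangle$. The bar now includes the average over $\mathbf v'$ at fixed $Y$, and

$${\cal W}=\frac{g^4C_F}{32\pi^5}\,\frac{k^2-\omega^2/4}{2\cosh k+2\cosh\frac\omega2}\;\frac{(12k^2-q^2)I_2-(k^2q^2-\frac34q^4)I_0}{q^5},\tag{15}$$

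$$I_n=\sum_\pm N_\pm\int_{q/2}^\infty\frac{r^n\,dr}{2\cosh r\pm2\cosh\frac\omega2}.$$

For small $Y$ we have $\omega\sim q\sim Y^{1/2}$. We expand the integrand of $I_n$ in $\omega^2$ for $r\sim1$. For gluons we add the region $r\sim q$, where the denominator is $r^2-\omega^2/4$. This gives

$$I_2=A-\frac{\omega^2}{24}(A-2A')+N_c\Big(\frac{\omega^2}4J-\frac q2\Big)+O(q^3),\qquad I_0=A'+N_cJ+O(q),\tag{16}$$

$$A=\frac{\pi^2}6(2N_c+N_f),\qquad A'=\frac{N_f-N_c}2,\qquad J=\frac1\omega\ln\frac{q+\omega}{q-\omega}.$$

The second factor in eq. (15) expands as $k^2\nu\,(1-\omega^2/4k^2-\nu\omega^2/4)$.

Put $q_0^2=4k^2Y$, so that $q^2=q_0^2+(1-Y)\omega^2$. To the accuracy required,
$$\int\frac{d\omega}{q^5}=\frac{4\,(1+Y/2)}{3q_0^4},\qquad\int\frac{d\omega}{q^3}=3\int\frac{\omega^2d\omega}{q^5}=\frac2{q_0^2},\qquad\int\frac{d\omega}{q^5}\big[(3\omega^2-q^2)J-6q\big]=-\frac{\pi^2}{q_0^3}.$$
The last integral follows from the substitution $\omega=q_0\sinh\eta$. With $\sigma=g^4C_FA/32\pi^5$ we obtain

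$$\int d\omega\,{\cal W}=\frac{w_2}{Y^2}+\frac{w_{3/2}}{Y^{3/2}}+\frac{w_1}{Y}+O(Y^{-1/2}),\qquad\int d\omega\,\omega^2\,{\cal W}\simeq\frac{2k^2w_2}{Y},\tag{17}$$

$$w_2=\sigma\nu,\qquad w_{3/2}=-\frac{g^4C_FN_c}{256\pi^3}\,k\nu,\qquad w_1=-\sigma\nu\left[\frac12+\frac{k^2}{12}+\frac{k^2\nu}2+\frac{k^2A'}{3A}\right].\tag{18}$$

The terms $w_2$ and $w_{3/2}$ coincide with the large-$q$ forms of ${\cal C}$ and $\delta{\cal C}$, at $q^2=4k^2Y$. They are therefore contained in $R_{\rm coll}$, while $w_1$ is not.

Let $W_j=\int dk\,w_j$. We use $\int\nu\,dk=\frac12$, $\int k^2\nu\,dk=\frac{\pi^2}6$ and $\int k^2\nu^2dk=\frac16(\frac{\pi^2}6-1)$. Then $W_2=\sigma/2$ and

$$W_1=-\sigma\left[\frac16+\frac{\pi^2}{36}+\frac{\pi^2A'}{18A}\right].\tag{19}$$

The interference terms for equal flavours could also give a $1/Y$ singularity. They enter $qq\to qq$ and $q\bar q\to q\bar q$ with the same coefficient, however, and their sum
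$$\frac{s^2}{tu}+\frac{u^2}{st}=-\frac{s^2-su+u^2}{su}$$
is regular at $t=0$. They do not change $w_1$.

**Quark exchange.** The processes $qg\to gq$ and $q\bar q\to gg$ turn the quark into a gluon. At small $t$ their matrix elements are $4g^4C_F^2(-s/t)$ and $4g^4C_F^2(u/t)$. Both ratios average to $2kr/q^2$, and both processes carry the statistical factor $1/(4\sinh k\sinh r)$.

The same phase space now gives an integral $\int dt/t$, which HTL resummation cuts off at $|t|=m_\infty^2$ [9]. The contribution to $\langle\phi,C\phi\rangle$ is

$$L_f\int dk\,\gamma(k)\,\overline{\phi^2},\qquad\gamma(k)=\frac{g^4C_F^2}{256\pi^3}\,\frac{k}{\sinh k},\qquad\gamma_0\equiv\int dk\,\gamma(k)=\frac{g^4C_F^2}{1024\pi}.\tag{20}$$

The coefficient of $L_f$ does not depend on the direction of the target. Since $\overline\phi=0$, there is no gain term at this accuracy.

**Total rate.** The remaining $2\leftrightarrow2$ contributions will enter through a single number. Define

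$$\Gamma(Y)=\frac1{4N_c}\sum_{bcd}\int\prod_{i=1}^4\frac{d^3k_i}{(2\pi)^32k_i}\,(2\pi)^4\delta^4(K_1+K_2-K_3-K_4)\,|{\cal M}^{qb}_{cd}|^2\,n_1n_2(1\pm n_3)(1\pm n_4)\,\Theta.\tag{21}$$

Here $|{\cal M}|^2$ are the vacuum matrix elements, summed over spins and colours [13]. The factor $\Theta$ removes collisions in which the quark is deflected by less than $Y$, and those in which an exchanged quark has virtuality below $m_\infty^2$. By eqs. (17) and (20), for $Y\to0$,

$$\Gamma(Y)=\frac{W_2}Y+\frac{2W_{3/2}}{Y^{1/2}}+W_1\ln\frac1Y+\gamma_0L_f+\Gamma_0+o(1).\tag{22}$$

This defines $\Gamma_0$, which is $g^4$ times a finite number depending only on $N_f$.

### 3.3 Logarithmic contributions

Define $c(k)$ by $\int_0^xdx'\,(1-\chi)^2/x'\to\ln x+c$ at large $x$. Eq. (5) gives $c=\ln(a/2)+\gamma_E+O(1/L_D)$, so that

$${\rm Re}\,c=\ell+\ln k+O(1/L_D),\qquad\overline{\phi^2}=c-1+O(y_c).\tag{23}$$

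We first set $\omega=0$ in the square bracket of eq. (14). We then need $\Phi(Y)=\frac12\overline{(\phi-\phi')^2}$, where $\phi'=\phi(k,\mathbf v')$, and its planar counterpart $\Phi_0(Y)$.

For $Y\gg y_c$ we use the mean value property of $\mathbf X$, which was noted for the plane in [8]. It holds on the sphere too, because $\mathbf X$ is harmonic away from the photon direction. The average of $\mathbf X(\mathbf v')$ over a circle about $\mathbf v$ is $\mathbf X(\mathbf v)$ if $Y<y$, and $\mathbf X(-\mathbf v)$ if $Y>y$. Since $\mathbf X(\mathbf v)\cdot\mathbf X(-\mathbf v)=-1$,
$$\overline{\mathbf X\cdot\mathbf X'}=\int_Y^1dy\,\frac{1-y}y-\int_0^Ydy=-\ln Y-1.$$
Together with eq. (23) this gives

$$\Phi(Y)\simeq\ln Y+c,\qquad Y\gg y_c.\tag{24}$$

The plane gives the same expression. The terms of $\overline{\phi\cdot\phi'}$ that contain $\chi$ fall as a power of $y_c/Y$ in the plane, and differ on the sphere by $O(y_c)$.

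For $Y\ll y_c$ we have $\Phi\simeq Y\,\overline{(\nabla\phi)^2}$. This Dirichlet integral is conformally invariant, so it is exactly the same on the sphere and in the plane. The next term, of order $Y^2/y_c^2$, differs by a relative amount $y_c$. Thus

$$\Phi-\Phi_0=O\big(\min(y_c,\;Y^2/y_c)\big),\qquad0<Y<1.\tag{25}$$

We can now evaluate eq. (12), dropping terms of order $g^4$ that have no logarithm.

**(i) The terms $w_2$ and $w_{3/2}$.** Screening acts in the same way on the sphere and in the plane. By eq. (25), the difference of the two integrals over $Y<1$ has no logarithm. The planar integral extends also over $Y>1$, and by eq. (24) its subtraction leaves $-(W_2+2W_{3/2})\,\ell$.

**(ii) The term $w_1$.** By eq. (24), $\int_0^1\Phi\,dY/Y=\frac12c^2+O(1)$. This gives
$$\tfrac12W_1\ell^2+\ell\int dk\,w_1\ln k.$$

**(iii) All other $2\leftrightarrow2$ collisions.** Their gain terms have integrable angular kernels. Since $|\phi|\lesssim y^{-1/2}$ is integrable, they give no factor $\ell$. Their loss terms are multiplied by $\overline{\phi^2}$.

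By eqs. (20) and (23), the part proportional to $L_f$ is $\gamma_0L_f(\ell+c_0)$, where
$$c_0=\frac1{\gamma_0}\int dk\,\gamma(k)\ln k-1=\frac13\ln2-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\simeq-0.916.$$
The rest combines with (i) into $\Gamma_0\,\ell$, by the definition (22).

**(iv) Energy transfer.** Let a dot denote $\partial/\partial k$. At order $\omega^2$, the half-square in eq. (14) acquires the term
$$\frac{\omega^2}4\;\overline{\dot\phi^2+\dot\phi\cdot\dot\phi'+\ddot\phi\cdot(\phi-\phi')}.$$
For $Y\ll y_c$ this equals $\frac12\omega^2\overline{\dot\phi^2}=\omega^2/8k^2$, by eq. (5). For $Y\gg y_c$ the primed terms drop out, and it equals $\frac18\omega^2\ddot c=-\omega^2/8k^2$.

With eq. (17) the integrand is $\pm\frac14w_2\,dY/Y$ in the two ranges. Their logarithmic lengths are $L_D$ and $\ell$, so the contribution is $\frac14W_2(L_D-\ell)$.

**(v) Curvature.** By eq. (5), the first term of eq. (12) is $-\frac34\int_kD=-\frac34W_2L_D$.

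**(vi) Collinear splittings.** These change the energy at fixed direction, and are weighted by
$$\overline{[\phi(k)-\phi(k')]^2}=\ln\frac{(k+k')^2}{4kk'}.$$
Their rate has no Coulomb logarithm. For a soft gluon of energy $\omega$ it behaves as $g^4d\omega/\omega^2$, and the weight vanishes as $\omega^2$. For a soft quark the rate is integrable, and the weight is only logarithmic. Splittings therefore give no large logarithm.

Adding these contributions and using $W_2=\sigma/2$, we obtain

$$E^2\,{\rm Re}\,\Delta G=\gamma_0\left[L_f(\ell+c_0)-\kappa\,\ell^2-\kappa'L_D+b\,\ell+O(1)\right].\tag{26}$$

The coefficients are $\kappa=-W_1/2\gamma_0$ and $\kappa'=\sigma/4\gamma_0$. For $N_c=3$,

$$\kappa=\frac{6+N_f}{18}+\frac{3+2N_f}{3\pi^2},\qquad\kappa'=\frac{6+N_f}{\pi^2},\qquad b=\frac1{\gamma_0}\left[\Gamma_0-\frac\sigma8+\int dk\,w_1\ln k\right].\tag{27}$$

The $O(1/L_D)$ corrections to eq. (5) multiply at most one further logarithm, so they belong to the $O(1)$ remainder.

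### 3.4 Photon energies of order $gT$

For $y\gg y_c$ a single collision suffices, and eq. (8) treats it as instantaneous. By Low's theorem [15] this is correct whenever the exchanged momentum is much larger than $E$.

For $E\sim gT$ we must therefore reconsider soft exchanges. We must also add Compton scattering and annihilation, which have no counterpart without the photon. A further large logarithm can come only from $y\ll1$, or from a momentum between $gT$ and $T$.

**Soft gluons.** The quark is deflected by the transverse colour force, and the radiation amplitude is proportional to $E^{-1}\int dt\,e^{i\,\delta E\,t}\,d\mathbf X/dt$. Since $(\nabla\mathbf X)^2=1/2y^2$, the correction to ${\rm Re}\,G$ is
$$\frac1{E^2}\int_k\frac1{4k^2}\int_0^1\frac{dy}{2y^2}\,\big[\hat q(2Ey)-\hat q(0)\big].$$
Here $\hat q(\delta E)$ is the power spectrum of the force, which is [9]
$$\hat q(\delta E)=g^2C_FT\int\!\frac{d^2q}{(2\pi)^2}\left[\frac{m_D^2\,q^2}{(q^2+\delta E^2)(q^2+\delta E^2+m_D^2)}+\frac{2\,\delta E^2}{q^2+\delta E^2}\right].$$

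The difference $\hat q(\delta E)-\hat q(0)$ vanishes as $\delta E^2\ln\delta E$, so there is no logarithm from small $y$. Only the second term is sensitive to large momenta. It describes Compton scattering on a soft gluon, and is cut off when the gluon energy $q^2/2\delta E$ reaches $T$.

That term gives $(g^2C_FT/2\pi)\,\delta E^2\ln(T/E)$ in $\hat q(\delta E)$. Its contribution to the rate is $(2/\pi^4)\,e_q^2\alpha\alpha_sT^2\ln(T/E)$.

**Soft quarks.** This is the HTL diagram of [1]. Its part singular at $y\to0$, eq. (22) of that paper, depends on $E$ only through the factor $1/E^2$ once inserted in the rate. It is thus the conversion term (20), which we have already counted. The remainder is finite at small angles.

At large exchanged momentum the diagram reduces to the Low term, also counted, plus the Compton and annihilation rate. In the variables of section 3.2 the latter is

$$R_{2\to2}=\frac{e_q^2\alpha\alpha_s}{\pi^4E}\int dq\,d\omega\,dr\left[\Big(-\frac st-\frac ts\Big)n_Fn_B(1-n_F)+\frac ut\,n_Fn_F(1+n_B)\right].\tag{28}$$

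For $E\ll\omega\ll T$ the range of $q$ is $\omega<q<\omega+2E$. Both matrix elements average to $r/\omega$, and both statistical factors equal $1/[4\sinh(r/T)]$. This region gives $(1/4\pi^2)\,e_q^2\alpha\alpha_sT^2\ln(T/E)$. The only other logarithmic region of eq. (28) has $\omega\sim T$ and a soft gluon, and is the one found above.

These two logarithms matter only for $E\sim m_f$, where $\ln(T/E)\simeq\ln(T/m_f)$. Combining them with eqs. (8) and (26), we arrive at our result:

$$\boxed{\begin{aligned}E\frac{dW}{d^3p}=R_{\rm coll}+\frac{e_q^2\alpha\alpha_s}{4\pi^2}\,T^2\Big\{&\frac{m_f^2}{E^2}\Big[L_f(\ell+c_0)-\kappa\,\ell^2-\kappa'L_D+b\,\ell+O(1)\Big]\\&+\Big(1+\frac8{\pi^2}\Big)\ln\frac T{m_f}\Big\}.\end{aligned}}\tag{29}$$

For $E\sim gT$, eq. (6) gives $L_f\simeq\ln(1/\alpha_s)$ and $\ell\simeq\frac34\ln(1/\alpha_s)$. The double logarithm is then

$$E\frac{dW}{d^3p}-R_{\rm coll}\simeq\frac{e_q^2\alpha\alpha_s}{4\pi^2}\,T^2\left(\frac{m_f}E\right)^2\left[\frac{18-N_f}{32}-\frac{3(3+2N_f)}{16\pi^2}\right]\ln^2\frac1{\alpha_s}.\tag{30}$$

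The square bracket equals $0.37$ for $N_f=2$ and $0.30$ for $N_f=3$.

## 4. DISCUSSION

The term $L_f\,\ell$ in eq. (29) reproduces eq. (1), including its coefficient, if we set $n_F(E)=\frac12$ and replace $1/\hat\varepsilon$ by $\ell$. Both quantities stand for $\int dy/y$. The singularity of [1] is thus the radiation from a charge that disappears when a quark turns into a gluon.

An asymptotic mass alone would cut this integral off at $y\sim g^2$. For $E\sim gT$, the direction of the quark diffuses over the larger range $y_c\sim g^{3/2}$ while the photon forms, which explains the factor $\frac34$. Screening the HTL diagram does not by itself give the correct coefficient. For $N_f=3$, the term $-\kappa\ell^2$ cancels about 60% of it.

The calculation can be checked in three further ways.

First, the expansion (17) reproduces the tail (4), which was derived in [10] by a different method.

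Second, $W_1$ can be computed in the centre-of-mass frame of the collision, using the fact that boosts act conformally on directions. Let $k_1$ and $k_2$ be the incoming energies, and let $U^2=n_1(1-n_1)\,n_2(1\pm n_2)$. For each type of target one finds
$$\frac{W_1}{W_2}=-\frac{\int dk_1dk_2\,\big[k_1^2k_2^2(\partial_1U-\partial_2U)^2+2k_1k_2U^2\big]}{\int dk_1dk_2\;k_2^2\,U^2}.$$
This gives $-\frac23-\frac{\pi^2}{18}$ for quark targets. For gluon targets it gives $-\frac16-\frac{\pi^2}{18}$, after dropping the linear divergence that corresponds to $w_{3/2}$. Both values agree with eq. (19).

Third, eq. (8) can be solved exactly for pure angular diffusion at fixed $k$. The stationarity condition is $D[(1-y)^2\chi']'=-2iE(1-y)\chi$, with primes denoting $d/dy$, and its regular solution is a Bessel function. Per quark,
$$G=\frac iE-\frac{Dz}{2E^2}\,\frac{J_2(z)}{J_1(z)},\qquad z^2=\frac{8iE}D.$$
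For $E\to0$ this tends to the static value $1/3D$. For large $E$ its real part is $D^{1/2}E^{-3/2}-3D/4E^2+\dots$, which confirms item (v).

The new term gains importance as the photon becomes softer. For $E\lesssim g^2T$ it is at least as large as the terms of relative order $g$ in $R_{\rm coll}$. At $E\sim g^4T\ln(1/g)$ it is comparable with the leading term. There the rate crosses over to the value fixed by the electric conductivity, and eq. (8) must be solved in full.

Eq. (29) is a weak-coupling result. It rests on the effective theories of [8, 9, 13] and on the power counting given above, and we do not claim numerical accuracy at realistic couplings. We have not evaluated the integral that defines $\Gamma_0$, and hence $b$, nor the term without logarithms. Neither affects eq. (30).
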